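\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm, right=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\GL}{\mathrm{GL}}

\title{Algebraic Relations of Large Degree among Periods of Projective Hypersurfaces}
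\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $e$ be the transcendence degree which Grothendieck's conjecture predicts for the periods of a general smooth hypersurface over $\Q$. For almost all hypersurfaces of height at most $H$, we show that every $\Q$-variety of dimension $t<e/2$ through the period matrix has degree at least $H^{1-2t/e-\varepsilon}$, however large its coefficients may be. The analogous statement holds for every smooth projective family over an open subset of affine space. The proof uses an interpolation determinant attached to many fibers at once.
\end{abstract}

\section{Introduction}

This paper is concerned with the arithmetic nature of the periods of projective hypersurfaces. These numbers become simple in a limit. Asakura and Matsubara-Heo \cite{AM} proved that the periods of the limiting mixed Hodge structure of a generic degeneration are generated by $2\pi\ii$, logarithms, Gamma values and Dirichlet $L$-values. They left open the degenerations whose vector of orders lies on the skeleton of the secondary fan. The zero vector is one of these, and it covers the constant families. Their question therefore contains a classical one: how many transcendental constants are needed to write down the periods of a smooth hypersurface over $\Q$? Grothendieck's period conjecture predicts that the answer is the dimension of the Mumford--Tate group (see \cite[\S 2.2]{BBU}).

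For motives of higher weight, the main tool has been the theory of $G$-functions of Bombieri \cite{Bombieri} and Andr\'e \cite{Andre}. It applies to a point of height $H$ which is very close to a fixed base point, and it excludes relations of degree up to a power of $\log H$ among the solutions normalized at that base point. Recently, Baldi, Binyamini and Urbanik \cite{BBU} passed from the normalized solutions to the periods themselves. For each fixed $\delta$, they prove the period conjecture ``up to degree $\delta$'' for a dense set of hypersurfaces over $\Qb$, and for almost all integral members of a Lefschetz pencil. Counting theorems of Bombieri--Pila type \cite{BP,BJS} need no base point, but they require a bound on the heights of the values. No such bound is available for a hypothetical relation among periods.

Our aim is to reach relations whose degree is a power of $H$, for almost all hypersurfaces and with no bound on the coefficients. We do so for half of the predicted transcendence degree.

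For a point $x\in\C^n$, a subfield $K\subset\C$ and an integer $t\geq0$, we put
\[
\deg_t(x/K):=\inf\{\deg Z\mid Z\subset\A^n_K\text{ closed and irreducible},\ \dim Z\leq t,\ x\in Z(\C)\},
\]
where $\deg Z$ is the degree of the projective closure. We write $\deg_t(x)=\deg_t(x/\Q)$. Thus $\deg_0(x)=[\Q(x):\Q]$, and $\deg_t(x)=\infty$ if and only if $\trdeg\Q(x)>t$.

Fix $w\geq1$ and $d\geq3$ with $(w,d)\neq(2,3)$. Let $X_z\subset\P^{w+1}$ be the hypersurface of degree $d$ with coefficient vector $z\in\Z^M$, where $M=\binom{w+1+d}{d}$, and put $|z|=\max|z_i|$. If $X_z$ is smooth, let $P(z)\in\C^{b\times b}$ be the period matrix of $H^w(X_z)_{\rm prim}$ with respect to $\Q$-bases of de Rham cohomology and Betti homology. The number $\deg_tP(z)$ does not depend on these bases. Put
\begin{equation}\label{eq:e}
e=1+\frac{b(b+1)}2\quad(w\text{ odd}),\qquad e=1+\frac{b(b-1)}2\quad(w\text{ even}).
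\end{equation}
If $X_z$ is Hodge generic, the period conjecture says that $\deg_tP(z)=\infty$ for all $t<e$.

\begin{theorem}\label{thm:intro}
Let $0\leq t<e/2$ and $0<\varepsilon<1$. Then
\[
\deg_tP(z)\ \geq\ H^{\,1-\frac{2t}{e}-\varepsilon}
\]
for all but $O(H^{M-\varepsilon/2})$ of the vectors $z\in\Z^M$ with $|z|\leq H$.
\end{theorem}

For quintic threefolds, $b=204$ and $e=20911$. So the period matrix of almost every quintic of height at most $H$ lies on no $\Q$-variety of dimension $10000$ and degree less than $H^{0.04}$. In particular, short closed formulas do not exist away from the limit.

\begin{corollary}\label{cor:closed}
Let $z$ be outside the exceptional set of Theorem \ref{thm:intro}. Suppose that all entries of $P(z)$ are polynomials of degree at most $q$, where $q\geq1$, in $t$ complex numbers $\theta_1,\dots,\theta_t$, with coefficients in a number field $K$. Then $[K:\Q]\,q^t\geq H^{1-2t/e-\varepsilon}$.
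\end{corollary}

Here $K$ and the $\theta_j$ are arbitrary and may depend on $z$. For instance, the $\theta_j$ may be logarithms of algebraic numbers of any height, Gamma values, or $L$-values.

The method applies to all smooth projective families over open subsets of affine spaces, with no hypothesis on the monodromy. With one parameter it also counts algebraic fibers. We write $H(s)$ for the absolute Weil height of $s\in\Qb\subset\C$.

\begin{theorem}\label{thm:intro2}
Let $X\to S$ be a smooth projective family over an open subset $S\subset\A^1_\Q$. Let $P(z)$ be the period matrix of one of its cohomology groups, and put $e=\trdeg_{\Q(z)}\Q(z)(P)$. Let $0\leq t<e/2$. Then there is a constant $C$ such that, for all $g,\delta\geq1$ and $H\geq3$, the number of $s\in S(\Qb)$ with
\[
[\Q(s):\Q]\leq g,\qquad H(s)\leq H,\qquad \deg_t(P(s)/\Q(s))\leq\delta
\]
is at most $C\,g\,(g\delta)^{e/(e-2t)}(\log g\delta H)^{t+2}$.
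\end{theorem}

Both theorems are special cases of Theorem \ref{thm:main}. We stress what is not proved. We do not show that $\deg_tP(z)$ is infinite for any particular $z$, and we say nothing about $t\geq e/2$. The results of \cite{Andre,BBU} concern relations of every codimension, but in a range of degrees which is exponentially smaller.

Let us explain the proof. The monomials of degree at most $D$ in the periods span a space of dimension $\mu\gg D^e$ over $\Q(z)$. If $\deg_tP(s)\leq\delta$, their values at $s$ span a $\Q$-vector space of dimension $k\ll\delta D^t$. The vector of values then lies in a rational subspace of dimension $k$. Suppose that this happens at $m$ points of a disk. At each point we take the $k$ solutions of the Picard--Fuchs system whose initial values span that subspace, and we form a determinant from their Taylor coefficients of order less than $N$. As $N\to\infty$, the heights of the subspaces become negligible. Over $\C$, however, the $m$ spaces of solutions have a common member, namely the vector of periods. This makes the determinant too small for the product formula, unless $m\ll k\log(DH)$ or $\mu\ll k^2\log(DH)$. The square in the last inequality is the origin of the condition $t<e/2$.

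Several ingredients have earlier sources. That many derivatives make the height of a relation irrelevant is already a feature of \cite{Bombieri}. Interpolation determinants are due to Laurent \cite{Laurent} and Bombieri--Pila \cite{BP}. When $k=1$, our key inequality is a statement of Schneider--Lang type, close in spirit to \cite{Gasbarri}. Our zero estimate is a variant of Shidlovsky's lemma at several points (cf.\ \cite{BB}).

\medskip

In \S\ref{sect:PF} we collect the arithmetic properties of Picard--Fuchs systems which we need. The key inequality, Theorem \ref{thm:key}, is proved in \S\ref{sect:key}. In \S\ref{sect:main} we prove the main theorem and deduce the statements above. We treat the Dwork family in \S\ref{sect:Dwork}.

\section{Picard--Fuchs systems}\label{sect:PF}

\subsection{$G$-systems}

Let $\Delta\in\Z[z_1,\dots,z_M]$ be non-zero and put $S=\{\Delta\neq0\}\subset\A^M_\Q$. We consider an integrable system of linear differential equations for a column vector $y=(y_1,\dots,y_n)$, with coefficients in $\Q[z,\Delta^{-1}]$. Define matrices $A_j$ by
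\[
\frac1{j!}\frac{\partial^jy}{\partial z_1^j}=A_j\,y,
\qquad\text{so that}\qquad
(j+1)A_{j+1}=\frac{\partial A_j}{\partial z_1}+A_jA_1 .
\]
We put $\lcm_j=\lcm(1,\dots,j)$ and $\lcm_0=1$. Recall that $\log\lcm_j\leq2j$.

\begin{definition}
The system is a $G$-system if it has regular singularities and if, after any change of coordinates in $\GL_M(\Z)$, there is an integer $c\geq1$ such that
\begin{equation}\label{eq:G}
(c\Delta)^{cj}\,\lcm_j^{\,c}\,A_j\quad\text{has entries in }\Z[z]\text{ for all }j\geq0.
\end{equation}
\end{definition}

By the recursion, the polynomials in \eqref{eq:G} have degree $O(j)$. The next result is well known (cf.\ \cite[Chapter V, Appendix]{Andre}). We recall how to obtain the uniformity in $z_2,\dots,z_M$.

\begin{proposition}\label{prop:GM}
A system which is isomorphic over $\Q(z)$ to a subquotient of the Gauss--Manin connection of a smooth projective family is a $G$-system.
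\end{proposition}

\begin{proof}
The singularities are regular by \cite[II, \S7]{Deligne}. Let $\|\cdot\|_p$ be the Gauss norm. For almost all $p$, the Gauss--Manin connection is a convergent isocrystal on the locus of good reduction \cite[\S3]{Ogus}. Hence its solutions at the generic point converge in the open unit disk, and the same is true for subquotients. Under this condition, the theorem of Dwork and Robba (\cite{DR}, \cite[IV, \S3]{DGS}) gives
\[
\|A_j\|_p\leq|\lcm_j|_p^{-(n-1)}\max_{0\leq i<n}\|i!\,A_i\|_p .
\]
Here we apply it over the completion of $\Q(z_2,\dots,z_M)$. The maximum is $1$ for almost all $p$. Choose $c_0$ such that $T=(c_0\Delta)^{c_0}$ clears the denominators of $A_1$. By the recursion, $T^jj!A_j$ has entries in $\Z[z]$. Thus $\|T^jA_j\|_p\leq p^j$ for the finitely many remaining primes, and \eqref{eq:G} follows.
\end{proof}

In the rest of this section we fix a $G$-system. The letter $C$ denotes constants which depend only on it.

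\subsection{The size at an algebraic point}

We fix an extension of $|\cdot|_p$ to $\Qb$ for each $p\leq\infty$, the one at $\infty$ being given by $\Qb\subset\C$. The norm of a matrix is the maximum of the absolute values of its entries.

Consider any system $y'=Ay$ over $\Q(u)$, and a point $s\in\Qb$ which is not a pole of $A$. Let $U_s(u)=\sum_jU_{s,j}(u-s)^j$ be the fundamental matrix with $U_s(s)=I$. Its coefficients lie in $\Q(s)$. The {\it size} of the system at $s$ is
\[
\sigma(s):=\limsup_{N\to\infty}\frac1{N[\Q(s):\Q]}\sum_{s'}\sum_{p\leq\infty}\log\max_{j<N}\|U_{s',j}\|_p,
\]
where $s'$ runs over the conjugates of $s$.

Return to the $G$-system. For $D\geq1$, the vector of monomials $(y^\alpha)_{|\alpha|\leq D}$ satisfies a linear system on $S$. For $a\in\Z^{M-1}$, let $\mathcal S(a,D)$ denote its restriction to the line $z=(u,a)$.

\begin{lemma}\label{lem:size}
Let $H\geq3$ and $|a|\leq H$. Let $s\in\Qb$ have degree $g$, with $H(s)\leq H$ and $\Delta(s,a)\neq0$.
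\begin{itemize}
\item[\rm(1)] The size of $\mathcal S(a,D)$ at $s$ is at most $C\log(DH)$.
\item[\rm(2)] We have $|s|\leq H^g$, and every root of $\Delta(u,a)$ is at distance at least $H^{-Cg}$ from $s$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $c\Delta(s,a)$ has height at most $H^C$. For a conjugate $s'$ of $s$, let $\rho(s')$ be its distance to the roots of $\Delta(u,a)$. Bounding the derivative of $\Delta(u,a)$ on the unit disk around $s'$, we get
\begin{equation}\label{eq:rho}
\log^+\frac1{\rho(s')}\leq\log^+\frac1{|\Delta(s',a)|}+C\log^+|s'|+C\log H .
\end{equation}
The sum of the right-hand side over all $s'$ is at most $Cg\log H$. This proves the second part of (2), and the first part is clear.

Let $U_s$ be the fundamental matrix of the original system on the line, so that $U_{s,j}=A_j(s,a)$. The entries of the fundamental matrix of $\mathcal S(a,D)$ are integer polynomials of degree at most $D$ in the entries of $U_s$. Around $s'$ they are holomorphic in the disk of radius $\rho(s')$. By \eqref{eq:rho}, the place $\infty$ contributes at most $C\log H$ to the size.

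A Taylor coefficient of order less than $N$ of such an entry is an integer combination of products of entries of $A_{j_1}(s',a),\dots,A_{j_D}(s',a)$, where $j_1\geq j_2\geq\cdots$ and $\sum j_l<N$. In particular $j_l\leq N/l$. By \eqref{eq:G}, for $p<\infty$ its absolute value is at most
\[
\Big(\max(1,|c\Delta(s',a)|_p^{-1})^{c}\max(1,|s'|_p)^{C}\Big)^N\prod_{l=1}^D|\lcm_{\lfloor N/l\rfloor}|_p^{-c}.
\]
Therefore the finite places contribute at most $C\log H+2c(1+\log D)$.
\end{proof}

\subsection{Restriction to lines}

Let $y$ be a complex solution of the $G$-system, regarded as a multivalued function on $S(\C)$. We put
\[
e(y):=\trdeg_{\Q(z)}\Q(z)(y_1,\dots,y_n).
\]
This does not depend on the branch. After a change of coordinates in $\GL_M(\Z)$, we may assume that the leading coefficient of $\Delta$ with respect to $z_1$ is a constant.

\begin{lemma}\label{lem:line}
There is a non-zero $\Delta_1\in\Z[z_2,\dots,z_M]$ with the following property. If $a\in\Z^{M-1}$ and $\Delta_1(a)\neq0$, then for every branch of $y$ and every $D$, the functions $y(u,a)^\alpha$ with $|\alpha|\leq D$ span a $\Q(u)$-vector space of dimension at least $D^{e(y)}/e(y)!$.
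\end{lemma}

\begin{proof}
Let $\Delta_1$ be the discriminant, with respect to $z_1$, of the squarefree part of $\Delta$ (put $\Delta_1=1$ if $\Delta$ is constant). Over $\{\Delta_1\neq0\}$, the projection $S(\C)\to\C^{M-1}$ is a fibration. It has a continuous section, with $z_1$ real and large, which extends over all of $\C^{M-1}$. Hence the fundamental group of the fiber over $a$ maps onto $\pi_1(S(\C))$.

Let $V$ be the space of polynomials of degree at most $D$ in $\Q[Y_1,\dots,Y_n]$. The bundle $\O_S\otimes V$ has a regular singular connection for which evaluation on any solution is horizontal. Choose a rational point $s\in S$ on the line. Let $J\subset V$ consist of the polynomials which vanish at the values at $s$ of all branches of $y$. The relations over $\Q(u)$ among the $y(u,a)^\alpha$ form a subbundle of $\O\otimes V$ on the line. Its fiber at $s$ is contained in $J$, because every branch is reached by continuation along the line. So its rank is at most $\dim J$.

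Let $\mathcal J$ be the smallest flat analytic subbundle over $S(\C)$ whose fiber at $s$ contains $J$. Its sections vanish on all branches of $y$. Since the connection is regular singular, flat analytic subbundles are algebraic \cite[II, \S5]{Deligne}. By minimality, $\mathcal J$ is invariant under $\mathrm{Aut}(\C)$, and hence is defined over $\Q$. Thus there are at least $\dim J$ independent relations over $\Q(z)$ among the $y^\alpha$. It follows that the dimension in question is at least that of the $\Q(z)$-span of the $y^\alpha$, which is at least $\binom{D+e(y)}{e(y)}$.
\end{proof}

\section{Values of a solution at many points}\label{sect:key}

This section is devoted to the following theorem. Its constants are absolute.

\begin{theorem}\label{thm:key}
Let $y'=Ay$ be a system of rank $n$ over $\Q(u)$ without poles in the closed disk $|u-u_0|\leq R$. Let $y$ be a complex solution on this disk, and let $\mu$ be the dimension of the $\Q(u)$-span of $y_1,\dots,y_n$. Let $k,h\geq1$ be real numbers such that
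\begin{equation}\label{eq:hyp}
20\,k^2h\leq\mu,\qquad\log(|u_0|+R)\leq kh,\qquad\log(1/R)\leq kh .
\end{equation}
Let $s_1,\dots,s_m$ be distinct algebraic numbers with $|s_i-u_0|\leq R/8$ such that
\[
\log H(s_i)\leq h,\qquad\sigma(s_i)\leq h,\qquad\dim_\Q\sum_{j=1}^n\Q(s_i)\,y_j(s_i)\leq k .
\]
Then $m\leq30\,kh$.
\end{theorem}

\subsection{A zero estimate}

Let $E\neq0$ be a vector bundle on $\P^1_\Q$ with a connection $\nabla:E\to E\otimes\Omega^1(\Pi)$, where $\Pi$ is an effective divisor. Let $\Sigma\subset\A^1(\Qb)$ be a finite Galois-stable set disjoint from $\Pi$. Let $(\Lambda_s)_{s\in\Sigma}$ be a Galois-stable family of subspaces of the duals of the geometric fibers $E_s$. Each $\lambda\in\Lambda_s$ extends to a formal horizontal section $\tilde\lambda$ of $E^\vee$ at $s$.

For a $\nabla$-stable subbundle $E'\subset E$ defined over $\Q$, let $\kappa_s(E')$ be the dimension of the image of $\Lambda_s$ in $(E'_s)^\vee$, and put $\kappa(E')=\sum_s\kappa_s(E')$. Let $E'_N\subset E'$ be the subsheaf of sections $F$ such that $\langle F,\tilde\lambda\rangle$ vanishes to order at least $N$ at $s$, for all $s\in\Sigma$ and $\lambda\in\Lambda_s$. It is defined over $\Q$.

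\begin{lemma}\label{lem:zero}
Let $E'$ minimize $\tau=\kappa(E')/\rank E'$ among the non-zero $\nabla$-stable subbundles over $\Q$. Then there is a constant $C'$ such that $H^1(\P^1,E'_N(L))=0$ for all $N\geq1$ and $L\geq\tau N+C'$.
\end{lemma}

\begin{proof}
Put $r=\rank E'$. In a suitable formal horizontal basis of $E'$ at $s$, the sheaf $E'_N$ is given by the condition that the first $\kappa_s(E')$ coordinates are divisible by $(u-s)^N$. Hence
\[
\deg E'_N=\deg E'-N\kappa(E'),\qquad\nabla E'_N\subset E'_N\otimes\Omega^1(\Pi+\Sigma).
\]
The same holds for every stable subbundle. Put $q=\max(0,\deg\Omega^1(\Pi+\Sigma))$, and write $E'_N=\bigoplus_l\O(a_l)$ with $a_1\geq\dots\geq a_r$. Let $j$ be the first index with $a_j-a_{j+1}>q$, or $j=r$ if there is none. Let $\mathcal F$ be the sum of the first $j$ summands.

The $\O$-linear map $\mathcal F\to(E'_N/\mathcal F)\otimes\Omega^1(\Pi+\Sigma)$ induced by $\nabla$ is zero for reasons of degree. So the saturation $E''$ of $\mathcal F$ in $E'$ is $\nabla$-stable, and $\mathcal F=E''\cap E'_N=E''_N$. The degrees of subbundles of $E$ are bounded above. By the minimality of $\tau$,
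\[
ja_j\leq\deg E''-N\kappa(E'')\leq-jN\tau+O(1).
\]
Therefore $a_1\leq a_j+rq\leq-N\tau+O(1)$. Since $\sum a_l=-rN\tau+\deg E'$, we conclude that $a_r\geq-N\tau-O(1)$. This proves the lemma.
\end{proof}

\subsection{An analytic estimate}

\begin{lemma}\label{lem:analytic}
Let $\varphi_1,\dots,\varphi_\nu$ be holomorphic on $|u-u_0|\leq R$ and bounded there by $B$. Let each of the functionals $\ell_1,\dots,\ell_\nu$ be a Taylor coefficient of order less than $N$ at a point of the disk $|u-u_0|\leq R/8$. Then
\[
|\det(\ell_a(\varphi_b))|\leq\nu!\,\big(2B\max(1,8/R)^N\big)^\nu\,2^{-\nu(\nu-1)/2}.
\]
\end{lemma}

\begin{proof}
Put $x=(u-u_0)/R$ and write $\varphi_b=\sum_j\varphi_{b,j}x^j$, so that $|\varphi_{b,j}|\leq B$. Cauchy's inequality on circles of radius $R/8$ gives $|\ell_a(x^j)|\leq\max(1,8/R)^N4^{-j}$. We have
\[
\det(\ell_a(\varphi_b))=\sum_{j_1,\dots,j_\nu}\det(\varphi_{b,j_a})\prod_a\ell_a(x^{j_a}).
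\]
Only tuples of distinct indices contribute. For these, $4^{-\sum j_a}\leq2^{-\nu(\nu-1)/2}\,2^{-\sum j_a}$. Summing over all tuples gives the bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}

Assume $m\geq1$. All the data of the theorem are fixed, and an integer $N$ tends to infinity. Implied constants may depend on everything except $N$.

\subsubsection{Step 1: the determinant}

We regard sections of $\O_{\P^1}^n$ as row vectors, with the connection $\nabla F=(F'+FA)\,du$. The row vectors $F$ over $\Q(u)$ with $Fy=0$ define a $\nabla$-stable subbundle $\mathcal R$. The quotient $E=\O^n/\mathcal R$ has rank $\mu$. We shall repeatedly use the following fact, which is seen by differentiating.
\begin{equation}\label{eq:fact}
\begin{minipage}{0.85\textwidth}
If a solution is annihilated by the fiber of a $\nabla$-stable subbundle at one point which is not a pole, then it is annihilated by the whole subbundle.
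\end{minipage}
\end{equation}

Let $W_i$ be the smallest $\Q(s_i)$-subspace of $\Q(s_i)^n$ whose complex span contains $y(s_i)$. Its dimension is that of the $\Q(s_i)$-span of the numbers $y_j(s_i)$, so $\dim_\Q W_i\leq k$. Let $\Sigma$ be the set of all conjugates of $s_1,\dots,s_m$. For $s\in\Sigma$, let $\Lambda_s\subset\Qb^n$ be the span of all $\gamma(W_i)$, where $\gamma\in\mathrm{Gal}(\Qb/\Q)$ and $\gamma(s_i)=s$. This family is Galois-stable, and
\[
\sum_{s\in\Sigma}\dim\Lambda_s\leq mk .
\]
The fiber $\mathcal R_{s_i}$ is defined over $\Q(s_i)$ and annihilates $y(s_i)$, so it annihilates $W_i$. Hence $\Lambda_s\subset E_s^\vee$ for all $s\in\Sigma$.

Choose $E'$ as in Lemma \ref{lem:zero}, and write $\kappa=\kappa(E')$ and $\kappa_s=\kappa_s(E')$. Comparing $E'$ with $E$, we obtain
\begin{equation}\label{eq:tau}
\kappa\leq mk,\qquad\tau\leq mk/\mu .
\end{equation}
For each $s$, choose vectors $\lambda_{s,1},\dots,\lambda_{s,\kappa_s}\in\Lambda_s\cap\Q(s)^n$ whose restrictions to $E'_s$ are independent. We do this compatibly with the Galois action. For a polynomial row vector $F$, consider the $N\kappa$ functionals
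\begin{equation}\label{eq:rows}
F\longmapsto\text{the coefficient of }(u-s)^j\text{ in }F(u)\,U_s(u)\,\lambda_{s,a}\qquad(s\in\Sigma,\ a\leq\kappa_s,\ 0\leq j<N).
\end{equation}
By \eqref{eq:fact} they depend only on the class of $F$ in $E$, and they identify $(E'/E'_N)\otimes\Qb$ with $\Qb^{N\kappa}$.

Split $E'$ into line bundles, and lift the resulting frame over $\A^1$, after scaling, to vectors $f_1,\dots,f_r\in\Z[u]^n$. By Lemma \ref{lem:zero}, the functionals \eqref{eq:rows} are independent on the span of the vectors $u^if_l$ of degree at most $L$, for some $L=\tau N+O(1)$. Choose $N\kappa$ of these vectors as columns so that the determinant $\Theta$ with rows \eqref{eq:rows} is non-zero. The Galois group permutes the rows, so $\Theta^2\in\Q^\times$. The product formula gives
\begin{equation}\label{eq:product}
\sum_{p\leq\infty}\log|\Theta|_p=0 .
\end{equation}

\subsubsection{Step 2: bounds for the rows}

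Every entry in a row attached to $s$ has $p$-adic absolute value at most $\exp\beta_p(s)$, where
\[
\beta_p(s)=c_p+L\log^+|s|_p+\log\max_{j<N}\|U_{s,j}\|_p ,
\]
and where $L\log2$ is to be added if $p=\infty$. The constants $c_p\geq0$ account for the vectors $f_l$ and $\lambda_{s,a}$. They do not depend on $N$, and almost all of them are zero. Note that $\beta_p(s)\geq0$. The average of $\sum_p\beta_p(s)$ over a Galois orbit is at most $2hL+hN+o(N)$. There are $N\kappa_s$ rows attached to $s$, and $\kappa_s$ is constant on orbits. By \eqref{eq:tau},
\begin{equation}\label{eq:trivial}
\sum_{p\leq\infty}\sum_{s\in\Sigma}N\kappa_s\,\beta_p(s)\leq mkh\,(2\tau+1)N^2+o(N^2).
\end{equation}
For $p<\infty$, the ultrametric inequality gives $\log|\Theta|_p\leq\sum_sN\kappa_s\beta_p(s)$.

\subsubsection{Step 3: the archimedean place}

The vector $y(s_i)$ does not annihilate $E'_{s_i}$. Otherwise \eqref{eq:fact} would give $f_ly=0$ for all $l$, and $E'$ would be zero. Since $y(s_i)$ lies in the complex span of $\Lambda_{s_i}$, its restriction to $E'_{s_i}$ is a non-trivial complex combination $\sum_ac_{i,a}\lambda_{s_i,a}$. By \eqref{eq:fact} again, for every column $F$ we have
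\[
F(u)\,y(u)=\sum_ac_{i,a}\,F(u)\,U_{s_i}(u)\,\lambda_{s_i,a}\qquad\text{near }s_i .
\]
For each $i$, choose $a$ with $c_{i,a}\neq0$, and replace the $N$ rows attached to $\lambda_{s_i,a}$ by the first $N$ Taylor coefficients of $Fy$ at $s_i$. This changes $\log|\Theta|_\infty$ by $O(N)$.

The $mN$ new rows all come from one scalar function $Fy$ for each column. By \eqref{eq:hyp}, we have $\log|Fy|\leq khL+O(1)$ on the disk, and $\log^+(8/R)\leq4kh$. Lemma \ref{lem:analytic} with $\nu=mN$ shows that the logarithm of the absolute value of any maximal minor of these rows is at most
\[
\Big(-\frac{\log2}{2}\,m^2+mkh\,(\tau+4)\Big)N^2+O(N\log N).
\]
Expand the determinant along these rows, and bound the other rows as in Step 2. There are $\exp O(N\log N)$ terms. Together with \eqref{eq:product} and \eqref{eq:trivial}, this yields
\[
0\leq\Big(-\frac{\log2}{2}\,m^2+mkh\,(3\tau+5)\Big)N^2+o(N^2).
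\]
Let $N\to\infty$. By \eqref{eq:tau} and \eqref{eq:hyp} we have $3kh\tau\leq3m/20$. Therefore $(\frac{\log2}2-\frac3{20})\,m\leq5kh$, which implies $m\leq30kh$. \qed

\section{Relations among periods of hypersurfaces}\label{sect:main}

\subsection{Main Theorem}

Let $y$ be a solution of a $G$-system on $S\subset\A^M_\Q$. In order to speak of its values, we place ourselves in one of two situations.
\begin{itemize}
\item[(a)] $\mathcal U\subset S(\C)$ is a convex open set, and a branch of $y$ is fixed on $\mathcal U$.
\item[(b)] $\mathcal U=S(\C)$, and any two branches of $y$ at a point differ by an element of $\GL_n(\Q)$.
\end{itemize}
A period matrix, regarded as a vector, is of type (b), because the monodromy acts rationally on Betti homology. For an algebraic point $z\in\mathcal U$ we put
\[
\eta_D(z):=\dim_\Q\sum_{|\alpha|\leq D}\Q(z)\,y(z)^\alpha ,
\]
where $\Q(z)$ now denotes the number field generated by the coordinates of $z$. In case (b), neither $\eta_D(z)$ nor $\deg_t(y(z)/\Q(z))$ depends on the branch.

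\begin{theorem}\label{thm:main}
Put $e=e(y)$. There is a constant $C$ with the following properties. Let $H\geq3$, and let $(\mathcal P,\mathcal N)$ be one of the pairs
\begin{align*}
&\mathcal P=\{z\in\mathcal U\cap\Z^M\mid|z|\leq H\},&&\mathcal N=H^{M-1};\\
&\mathcal P=\{z\in\mathcal U\cap\Qb\mid[\Q(z):\Q]\leq g,\ H(z)\leq H\},&&\mathcal N=g\qquad(\text{if }M=1).
\end{align*}
In the first case put $g=1$.
\begin{itemize}
\item[\rm(1)] If $k,D\geq1$ and $Ck^2\log(DH)\leq D^e$, then
\[
\sharp\{z\in\mathcal P\mid\eta_D(z)\leq k\}\leq C\,\mathcal N\,k\,(\log DH)^2 .
\]
\item[\rm(2)] If $0\leq t<e/2$ and $\delta\geq1$, then
\[
\sharp\{z\in\mathcal P\mid\deg_t(y(z)/\Q(z))\leq\delta\}\leq C\,\mathcal N\,(g\delta)^{\frac e{e-2t}}(\log g\delta H)^{t+2}.
\]
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

A change of coordinates in $\GL_M(\Z)$ changes $|z|$ by a bounded factor. We may thus assume that Lemma \ref{lem:line} applies. Below, $C_1,C_2,\dots$ and the implied constants depend only on the system and on $e$.

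\subsubsection{Step 1: points on a line}

Fix $a\in\Z^{M-1}$ with $|a|\leq H$ and $\Delta_1(a)\neq0$. (If $M=1$, there is no choice to make.) Under the hypothesis of (1), we count the algebraic numbers $s$ of degree at most $g$ and height at most $H$ such that $(s,a)\in\mathcal U$ and $\eta_D(s,a)\leq k$. Since $\eta_D(s,a)\geq[\Q(s):\Q]$, we may assume that $g\leq k$.

Put $T=H^{C_1g}$. Let $\rho(u)$ be the minimum of $T$ and the distance from $u$ to the roots of $\Delta(\cdot,a)$. By Lemma \ref{lem:size} (2), our points satisfy $|s|\leq T$ and $\rho(s)\geq1/T$. For each power of two $r\in[1/(2T),T]$, the set
\[
\{u\in\C\mid|u|\leq T,\ r\leq\rho(u)<2r\}
\]
lies in $O(1)$ disks of radius $2r$. So it is covered by $O(1)$ disks of radius $r/16$ with centers in the set. Taking $R=r/2$, we see that our points are covered by $O(g\log H)$ disks $|u-u_0|\leq R/8$, where the disk $|u-u_0|\leq R$ contains no root, $R\geq1/(4T)$ and $|u_0|+R\leq2T$.

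On each of the larger disks, a single branch of $y$ serves for all our points. In case (a) this holds because the intersection of the disk with $\mathcal U$ is convex, and in case (b) any branch will do. We apply Theorem \ref{thm:key} to the system $\mathcal S(a,D)$ and its solution $(y^\alpha)_{|\alpha|\leq D}$, with $h=C_2\log(DH)$. If $C_2$ is large, the conditions on heights, sizes and radii hold by Lemma \ref{lem:size} and the inequality $g\leq k$. By Lemma \ref{lem:line} we have $\mu\geq D^e/e!$, so $20k^2h\leq\mu$ as soon as $C\geq20\,e!\,C_2$. Each small disk therefore contains at most $30kh$ of our points. Their total number is $O(gk(\log DH)^2)$.

\subsubsection{Step 2: proof of (1)}

If $M=1$, Step 1 is the assertion. If $M\geq2$, we sum its bound, with $g=1$, over the $O(H^{M-1})$ vectors $a$ with $\Delta_1(a)\neq0$. There are only $O(H^{M-2})$ other vectors $a$, and their lines contain $O(H^{M-1})$ points of $\mathcal P$ in total.

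\subsubsection{Step 3: proof of (2)}

Let $Z$ be a reduced equidimensional projective variety of dimension $t'$ over a field of characteristic zero. By Chardin's theorem \cite{Chardin}, its Hilbert function in degree $D$ is at most $\deg Z\cdot\binom{D+t'}{t'}$. Hence $\deg_t(y(z)/\Q(z))\leq\delta$ implies that
\[
\eta_D(z)\leq k:=g\delta\,(2D)^t\qquad\text{for every }D\geq1 .
\]
Put $\ell=\log(g\delta H)$ and
\[
D=\Big\lceil\big(C_3\,(g\delta)^2\ell\big)^{1/(e-2t)}\Big\rceil .
\]
Then $\log(DH)\leq(3+\log2C_3)\,\ell$. The hypothesis of (1) holds if $C_3\geq4^tC(3+\log2C_3)$, which is true for large $C_3$. Finally $k=O\big((g\delta)^{e/(e-2t)}\ell^{\,t}\big)$, and (2) follows from (1) after enlarging $C$. \qed

\subsection{Proofs of the statements in the introduction}

Theorem \ref{thm:intro2} follows at once from Proposition \ref{prop:GM} and Theorem \ref{thm:main} (2).

\begin{proof}[Proof of Theorem \ref{thm:intro}]
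Choose $\Delta$ so that the universal hypersurface is smooth over $S$ and its primitive de Rham cohomology is free. This discards $O(H^{M-1})$ vectors $z$. By Proposition \ref{prop:GM}, the matrix $P$ is a solution of a $G$-system, of type (b).

We claim that $e(P)$ is the number \eqref{eq:e}. Compatibility with the cup product gives
\[
P\,Q\,{}^tP=(2\pi\ii)^wJ(z),\qquad Q\in\GL_b(\Q),\quad J\in\GL_b(\Q(z)).
\]
So $P$ lies in a torsor over $\Q(z)$ under the group of similitudes of $Q$, and $e(P)$ is at most \eqref{eq:e}. The same relation shows that the transcendental constant $(2\pi\ii)^w$ lies in $\Q(z)(P)$. Hence $e(P)\geq1+\trdeg_{\C(z)}\C(z)(P)$. A relation over $\C(z)$ persists under analytic continuation, so the last term is at least the dimension of the Zariski closure of the monodromy group. Under our assumptions on $(w,d)$, this closure is the full symplectic or orthogonal group (\cite[\S4.4]{WeilII}, \cite{Beauville}). This proves the claim.

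Put $\delta=H^{1-2t/e-\varepsilon}$. We may assume that $\delta\geq1$. Then $\delta^{e/(e-2t)}\leq H^{1-\varepsilon}$, and Theorem \ref{thm:main} (2) bounds the number of exceptions by $O(H^{M-\varepsilon}(\log H)^{t+2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
The point $P(z)$ lies in the image of a polynomial map $\A^t_K\to\A^{b^2}_K$ of degree at most $q$. By B\'ezout's theorem, the closure of the image has degree at most $q^t$. The union of its conjugates is a $\Q$-variety of dimension at most $t$ and degree at most $[K:\Q]q^t$.
\end{proof}

\section{The Dwork family}\label{sect:Dwork}

Case (a) of Theorem \ref{thm:main} allows us to treat the periods over a single cycle. Let $d\geq3$ be odd, and consider the family
\[
zx_1^d+x_2^d+\dots+x_d^d-d\,x_1\cdots x_d=0\qquad(z\neq0,1).
\]
Up to a constant factor, its period which is holomorphic at $z=0$ is
\[
f(z)=\sum_{j\geq0}\frac{(dj)!}{(j!)^d}\Big(\frac z{d^d}\Big)^j
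={}_{d-1}F_{d-2}\Big({\tfrac1d,\dots,\tfrac{d-1}d\atop1,\dots,1};z\Big).
\]
The hypergeometric equation of $f$ is a factor of the Gauss--Manin connection, and its monodromy group is Zariski dense in $\mathrm{Sp}_{d-1}$ (\cite{BH}, \cite{Katz}). This group is transitive on non-zero vectors. Hence $y=(f,f',\dots,f^{(d-2)})$ is a solution of a $G$-system with $e(y)=d-1$. Taking $\mathcal U=\{|z-\frac12|<\frac12\}$ and $g=1$, we obtain the following.

\begin{theorem}
Let $0\leq t<(d-1)/2$. For $\delta\geq1$ and $H\geq3$, the number of rational $z\in(0,1)$ of height at most $H$ such that $y(z)$ lies on a $\Q$-variety of dimension at most $t$ and degree at most $\delta$ is
\[
O\Big(\delta^{\frac{d-1}{d-1-2t}}(\log\delta H)^{t+2}\Big),
\]
where the implied constant depends only on $d$.
\end{theorem}

\begin{example}\rm
Let $d=5$, which is the case of the mirror quintic. The number of rationals in $(0,1)$ of height at most $H$ is of order $H^2$. At most $O((\log H)^2)$ of them make $f(z),f'(z),f''(z),f'''(z)$ all rational. For almost all of them, these four numbers lie in no number field of degree less than $H^{2-\varepsilon}$, and the point $y(z)$ lies on no curve over $\Q$ of degree less than $H^{1-\varepsilon}$. This holds throughout the interval, and not only near the degenerate fiber at $z=0$.
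\end{example}

\end{document}
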